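\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbH}{{\mathbb{H}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Superdiffusive Spreading for the 2D Boussinesq System]
{The 2D Boussinesq System on the Half-plane: \\ Superdiffusive Spreading and Anomalous Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of the viscous and diffusive Boussinesq system on the half-plane, for a finite amount of heavy solute released above an impermeable floor. Earlier asymptotic results for solutions with non-zero mass concern dimensions three and higher, where the natural length scale is $t^{1/2}$. We show that in two dimensions the solute always leaves this scale, however small its mass is. At infinite Prandtl number we find the exact rates for all non-negative compactly supported data: the solute occupies a layer of width $t^{2/3}$ and depth $t^{1/2}$, and its $L^p$ norms decay as $t^{-\frac76(1-\frac1p)}$, with universal constants. At any finite Prandtl number we prove that, on average in time, it spreads faster than $t^{1/2}$ by a power of $t$ over a stress-free floor, and by a power of $\ln t$ over a no-slip one.
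\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{S1}

The {\it Boussinesq system} describes an incompressible fluid that is set in motion by gravity acting on small density variations, such as those caused by dissolved salt or by cooling. The excess density $\rho$ is carried by the fluid velocity $u$ and diffuses, so that
\begin{equation} \label{1.1}
\partial_t\rho+u\cdot\nabla\rho=\Delta\rho,
\end{equation}
while $u$ solves the Navier-Stokes equations
\begin{equation} \label{1.2}
\partial_t u+u\cdot\nabla u+\nabla \pi=\nu\Delta u-\rho e_2 \qquad\text{and}\qquad \nabla\cdot u=0.
\end{equation}
Here $\pi$ is the pressure, $e_2:=(0,1)$, and the {\it Prandtl number} $\nu>0$ is the ratio of viscosity to diffusivity. This ratio is large in many applications (about $10^3$ for salt in water). One then often uses the {\it infinite Prandtl number} model, in which inertia is dropped and \eqref{1.2} becomes, after a rescaling of $\rho$ and $\pi$,
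\begin{equation} \label{1.3}
-\Delta u+\nabla \pi=-\rho e_2 \qquad\text{and}\qquad \nabla\cdot u=0.
\end{equation}

We work on the half-plane $\bbH:=\bbR\times\bbR^+$, whose boundary is a floor that neither the fluid nor the solute can cross. The question is what happens to a finite amount of solute as $t\to\infty$. Since $u$ is divergence-free, the argument of Nash \cite{Nash} shows that $\rho$ decays at least as fast as the heat kernel. It does not tell us whether this rate is the correct one.

In higher dimensions, large time behavior of the Boussinesq system has been studied by several authors. Karch and Prioux \cite{KarPri} treated self-similar solutions and their stability in critical spaces. Brandolese and Schonbek \cite{BraSch} proved on $\bbR^3$ that weak solutions satisfy $\|\rho\|_{L^2}=O(t^{-3/4})$ and $\|u\|_{L^2}=O(t^{1/4})$, and that the second rate is attained by small localized solutions with non-zero mass (see also \cite{Weng}). Han and Schonbek \cite{HanSch} obtained decay rates on half-spaces of dimension $d\ge3$. In all these results the length scale is the diffusive one, $t^{1/2}$.

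Two dimensions are different because of scaling. The equations are invariant under
\begin{equation} \label{1.4}
(\rho,u)\mapsto \big(\lambda^3\rho(\lambda x,\lambda^2t),\,\lambda u(\lambda x,\lambda^2t)\big),
\end{equation}
which multiplies the mass by $\lambda^{3-d}$. When $d=2$, a solution with mass $M$, viewed on the scale $t^{1/2}$, therefore has mass $Mt^{1/2}$. Every solution with $M\neq0$ eventually becomes large, and the perturbative methods used for $d\ge 3$ do not apply. To the best of our knowledge, no rate beyond that of Nash was known in this case.

Physically, one expects the solute to settle and run along the floor as a {\it gravity current}. Without diffusion, lubrication theory predicts that a planar viscous current has width $t^{1/5}$ \cite{Hup}. With diffusion, its depth $h$ should be $t^{1/2}$ (the interplay of the two effects in a pipe goes back to \cite{ErdCha}). A layer of unit mass and width $L$ then has density $\rho\sim (hL)^{-1}$ and moves with speed $\rho h^3L^{-1}$, and equating this speed with $Lt^{-1}$ gives $L\sim t^{2/3}$. This reasoning assumes that the flow stays laminar, which is doubtful. The shear drags heavy fluid over light fluid, and the Rayleigh number $\rho h^3\sim t^{1/3}$ of the layer diverges, so convection on small scales cannot be ruled out.

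We prove in Theorem \ref{T.1.1} that for \eqref{1.3} {\it the predicted rates nevertheless hold for all solutions}, from above and from below, whatever happens on small scales. In Theorem \ref{T.1.2} we treat the full system \eqref{1.2} with any $\nu>0$. There we do not identify the exact rate, but we show that the mass again escapes from the diffusive region, so {\it no solution is asymptotic to a solution of the heat equation}.

Three facts drive the proof of Theorem \ref{T.1.1}. First, viscous dissipation is paid for by potential energy, which only diffusion can replenish. This balance was used by Paparella and Young \cite{PapYou} for horizontal convection, and its non-diffusive form underlies the work of Kiselev and Yao \cite{KisYao} on the porous media equation. Second, a density that generates little dissipation cannot put much mass into any square away from the floor (Theorem \ref{T.1.3}). This yields a version of the Nash inequality in which the dissipation takes the place of the mass, as well as a matching bound on the flux $\rho u$. The idea that stratification improves the Nash inequality is due to Hu, Kiselev, and Yao \cite{HKY}, who used it to suppress chemotactic blow-up on a bounded domain (see also \cite{KisSar}, and \cite{HuKis} for a related result with Stokes flow). Here we need a scale-invariant form with the optimal exponent. Third, the supply of potential energy is controlled by the growth of entropy, and entropy is in turn controlled by the first two facts. We close this loop by adapting the moment estimate from \cite{Nash}.

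With inertia present, the Reynolds stress $u\otimes u$ is of the same order as the weight of the solute and could, in principle, hold it up. Theorem \ref{T.1.2} rests on the observation that the weight must still be carried by the floor. The floor pressure would then have a bump of width $t^{1/2}$, and we show that the flow next to the floor is too weak to sustain it.

\vskip 3mm
\noindent
{\bf Basic setup.}
On $\partial\bbH$ we always require $\partial_2\rho=0$. For \eqref{1.3} we impose the {\it no-slip} condition $u=0$, and for \eqref{1.2} either this or the {\it stress-free} condition $u_2=\partial_2u_1=0$. Integrals with no indicated domain are over $\bbH$, and $\|\cdot\|_p$ is the norm in $L^p(\bbH)$. We assume that
\begin{equation} \label{1.5}
0\le\rho_0:=\rho(\cdot,0)\in L^\infty(\bbH) \text{ has compact support in $\overline\bbH$} \qquad\text{and}\qquad \int\rho_0\,dx=1.
\end{equation}
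By \eqref{1.4}, the normalization of the mass is no restriction. For \eqref{1.2} we also take a divergence-free $u_0:=u(\cdot,0)\in H^1(\bbH)$, with $u_0=0$ on $\partial \bbH$ in the no-slip case and $u_0\cdot e_2=0$ on $\partial\bbH$ in the stress-free case.

Both problems have unique global solutions, which are smooth for $t>0$. For \eqref{1.2} this is the usual two-dimensional theory (see, e.g., \cite{CanDiB,Sohr}), and $u\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$. For \eqref{1.3}, the explicit Green's function of the Stokes system on $\bbH$ \cite{Poz} is bounded by a multiple of $\ln(2+y_2|x-y|^{-1})$. Hence $\|u\|_\infty$ is bounded by a multiple of $\|\rho\|_\infty+\|(1+|x|)\rho\|_1$, and Duhamel's formula defines a contraction in the latter norm for short times. This norm grows at most exponentially, by the maximum principle and Gr\"onwall's inequality, so the solution is global.

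In all cases $\rho\ge0$ has mass 1, and both $\|\rho\|_\infty$ and $\|e^{|x|}\rho\|_1$ are locally bounded in time. In particular $x_2\rho\in L^2(\bbH)$, so by Hardy's inequality the velocity in \eqref{1.3} is the variational solution, with $\nabla u\in L^2(\bbH)$. Since the drift drops out of all $L^p$ energy identities for \eqref{1.1}, we also have the bounds of Nash \cite{Nash},
\begin{equation} \label{1.6}
\|\rho(\cdot,t+s)\|_q\le Cs^{\frac1q-\frac1p}\|\rho(\cdot,t)\|_p \qquad\text{for $t\ge 0$, $s>0$, and $1\le p\le q\le\infty$,}
\end{equation}
with a universal constant $C$.

The width and the depth of the solute, and the viscous dissipation, are
\[
X(t):=\int|x_1|\,\rho\,dx,\qquad Z(t):=\int x_2\,\rho\,dx,\qquad\text{and}\qquad D(t):=\|\nabla u\|_2^2.
\]
Note that $Z$ is also the potential energy. The entropy and the Fisher information are
\[
S(t):=-\int\rho\ln\rho\,dx \qquad\text{and}\qquad I(t):=\int\frac{|\nabla\rho|^2}\rho\,dx.
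\]
Testing \eqref{1.1} with $\ln(\rho+\eps)$ and letting $\eps\to0$ shows that $S$ is locally absolutely continuous on $[0,\infty)$. Testing it also with $|x_1|$ and $x_2$, and using $\|\nabla\rho\|_1\le I^{1/2}$, we get
\begin{equation} \label{1.7}
S'=I,\qquad X'\le I^{1/2}+\int\rho|u|\,dx,\qquad\text{and}\qquad Z'\le I^{1/2}+\int\rho u_2\,dx.
\end{equation}
Let $K:=\frac12\|u\|_2^2$ for \eqref{1.2}, and let $K:=0$ and $\nu:=1$ for \eqref{1.3}. In both cases we have $K'+\nu D=-\int\rho u_2\,dx$, so
\begin{equation} \label{1.8}
K(t)+Z(t)+\nu\int_0^tD(s)\,ds\le W(t):=K(0)+Z(0)+\int_0^tI(s)^{1/2}ds.
\end{equation}
Finally, Jensen's inequality and non-negativity of the entropy of $\rho$ relative to the probability density $(2XZ)^{-1}e^{-|x_1|/X-x_2/Z}$ give
\begin{equation} \label{1.9}
-\ln\|\rho\|_2^2\le S\le\ln(2XZ)+2.
\end{equation}

\vskip 3mm
\noindent
{\bf Main results.}
Our first theorem determines the rates of spreading, dissipation, and decay at infinite Prandtl number.

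\begin{theorem} \label{T.1.1}
There are universal constants $c,C>0$ such that the following holds. If $(\rho,u)$ solves \eqref{1.1} and \eqref{1.3} with $\rho_0$ as in \eqref{1.5}, then there is $t_*<\infty$ such that for all $t\ge t_*$ we have
\begin{equation} \label{1.10}
ct^{2/3}\le X(t)\le Ct^{2/3},\qquad ct^{1/2}\le Z(t)\le Ct^{1/2},\qquad ct^{1/2}\le\int_0^tD(s)\,ds\le Ct^{1/2},
\end{equation}
and for each $p\in[1,\infty)$ also
\begin{equation} \label{1.11}
c\,t^{-\frac76(1-\frac1p)}\le\|\rho(\cdot,t)\|_p\le Cp\,t^{-\frac76(1-\frac1p)}.
\end{equation}
Moreover, $ct^{-7/6}\le\|\rho(\cdot,t)\|_\infty\le Ct^{-7/6}\ln t$ for these $t$.
\end{theorem}

{\it Remarks.}
1. In physical units, with diffusivity $\kappa$, kinematic viscosity $\mu$, and total buoyancy $B$, the width is comparable to $(B\kappa t^2/\mu)^{1/3}$ and the depth to $(\kappa t)^{1/2}$. The shape of $\rho_0$ only affects $t_*$.
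\smallskip

2. The width describes the bulk of the solute and not just its tails. Let
\[
m(r,t):=\int_{\{|x_1|\le r\}}\rho(x,t)\,dx.
\]
Splitting this integral at the height $\eps^{-1/3}t^{1/2}$, and using \eqref{1.11} with $p=2$ below it and the bound on $Z$ above it, we get $m(\eps t^{2/3},t)\le C\eps^{1/3}$ for all $\eps>0$ and $t\ge t_*$.
\smallskip

The second theorem concerns the full Boussinesq system.

\begin{theorem} \label{T.1.2}
Let $\nu>0$ and let $(\rho,u)$ solve \eqref{1.1} and \eqref{1.2}, with any $\rho_0$ and $u_0$ as above.

(i) If the floor is stress-free, then for each $\beta<\frac{47}{88}$ there are $\gamma,C>0$ such that for all $T\ge2$,
\[
\frac1T\int_T^{2T}m(t^\beta,t)\,dt\le CT^{-\gamma}.
\]

(ii) If the floor is no-slip, then for each $\theta\in[\frac12,1)$ there is $C>0$ such that for all $T\ge2$,
\[
\frac1{\ln T}\int_2^Tm\big(t^{1/2}(\ln t)^\theta,t\big)\,\frac{dt}t\le C(\ln T)^{\theta-1}.
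\]
\end{theorem}

{\it Remarks.}
1. Since $\frac{47}{88}>\frac12$, in both cases $\rho$ does not converge in $L^1$ to any self-similar profile $t^{-1}F(t^{-1/2}x)$. In fact, with $e^{t\Delta}$ the Neumann heat semigroup, we have
\[
\limsup_{t\to\infty}\|\rho(\cdot,t)-e^{t\Delta}\rho_0\|_1=2,
\]
the largest possible value. For \eqref{1.3} this is a true limit, by Remark 2 above.
\smallskip

2. We do not expect these lower bounds on the width to be optimal, and the exact rate for $\nu<\infty$ remains open. The upper bound that we obtain is $X(t)\le Ct^{3/4}(\ln t)^{1/4}$, see \eqref{4.1}.
\smallskip

Theorem \ref{T.1.1} is derived from the following time-independent estimates for the Stokes system.

\begin{theorem} \label{T.1.3}
Let $0\le\rho\in L^\infty(\bbH)\cap H^1(\bbH)$ satisfy $\int\rho\,dx=1$ and $(1+x_2^2)\rho\in L^1(\bbH)$, and let $u$ be the variational no-slip solution to \eqref{1.3}. Then the following hold with a universal $C$.

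(i) If $Q=[a,a+h]\times[b,b+h]$ with $b\ge h>0$, then $\int_Q\rho\,dx\le CD^{1/3}$.

(ii) For each $p\in[2,\infty)$ we have $\|\rho\|_p^{p^2/(p-1)}\le CD^{1/3}\|\nabla\rho^{p/2}\|_2^2$.

(iii) We have $\int\rho|u|\,dx\le C\big(D^{2/3}+Z\|\rho\|_2D^{1/2}\big)$.
\end{theorem}

{\it Remark.}
For $p=2$, part (ii) reads $\|\rho\|_2^4\le CD^{1/3}\|\nabla\rho\|_2^2$. This is the Nash inequality with $\|\rho\|_1^2=1$ replaced by $D^{1/3}$.
\smallskip

We deduce Theorem \ref{T.1.1} from Theorem \ref{T.1.3} in Section \ref{S2}, and prove the latter in Section \ref{S3}. The proof of Theorem \ref{T.1.2} in Section \ref{S4} is independent of these two sections.

\section{Proof of Theorem \ref{T.1.1}} \label{S2}

All constants $c,C>0$ in this section and the next one are universal, and may change from line to line.

Fix $p\ge2$ and let $y(t):=\|\rho(\cdot,t)\|_p^p$. Then $y'=-\frac{4(p-1)}p\|\nabla\rho^{p/2}\|_2^2$, so Theorem \ref{T.1.3}(ii) yields
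\[
\big(y^{-1/(p-1)}\big)'=\frac4p\,y^{-p/(p-1)}\|\nabla\rho^{p/2}\|_2^2\ge\frac cp\,D^{-1/3}.
\]
Since H\"older's inequality gives $t^{4/3}\le\int_0^tD^{-1/3}ds\,(\int_0^tD\,ds)^{1/3}$, we obtain for all $t>0$ that
\begin{equation} \label{2.1}
\|\rho(\cdot,t)\|_p^{p/(p-1)}\le Cp\,t^{-4/3}\left(\int_0^tD(s)\,ds\right)^{1/3}\le Cp\,t^{-4/3}W(t)^{1/3}.
\end{equation}
The main task is therefore to show that $W(t)=O(t^{1/2})$. This will follow from the next lemma, which returns an assumed bound on $W$ with a constant that is only logarithmic in the original one.

\begin{lemma} \label{L.2.1}
Assume that $E\ge1$ and $1\le t_0\le t_1\le t$, and that $W(s)\le Es^{1/2}$ for all $s\in[t_0,t]$. Then
\begin{equation} \label{2.2}
X(t)\le X(t_0)+CE^{5/3}t^{2/3}
\end{equation}
and
\begin{equation} \label{2.3}
W(t)\le W(t_1)+Ct^{1/2}\left[1+\ln E+\ln\left(1+X(t_0)t_1^{-2/3}\right)\right].
\end{equation}
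\end{lemma}

\begin{proof}
From \eqref{2.1} with $p=2$ we have
\begin{equation} \label{2.4}
\|\rho(\cdot,s)\|_2^2\le CE^{1/3}s^{-7/6}\qquad\text{for all $s\in[t_0,t]$,}
\end{equation}
while \eqref{1.7} and Theorem \ref{T.1.3}(iii) give
\[
X'\le I^{1/2}+CD^{2/3}+CZ\|\rho\|_2D^{1/2}.
\]
Let $\tau\in[t_0,t]$ and $J:=[\tau,\min\{2\tau,t\}]$. By \eqref{1.8}, each of $\int_JI^{1/2}ds$, $\int_JD\,ds$, and $\sup_JZ$ is at most $E(2\tau)^{1/2}$. So H\"older's inequality and \eqref{2.4} yield
\begin{align*}
\int_JX'\,ds&\le CE\tau^{1/2}+C\tau^{1/3}\big(E\tau^{1/2}\big)^{2/3}+CE\tau^{1/2}\cdot E^{1/6}\tau^{-7/12}\cdot\big(E\tau^{3/2}\big)^{1/2}
\\ &\le CE^{5/3}\tau^{2/3}.
\end{align*}
Summing over $\tau=t_0,2t_0,4t_0,\dots$ proves \eqref{2.2}, and the same bound holds with any $s\in[t_0,t]$ in place of $t$.

Now let $\sigma(s):=S(s)-\frac76\ln s$. We insert \eqref{2.4} into the first inequality in \eqref{1.9}, and \eqref{2.2} and $Z(s)\le Es^{1/2}$ into the second. For all $s\in[t_1,t]$ this gives
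\[
\sigma_-:=-C-\tfrac13\ln E\le\sigma(s)\le C+\tfrac83\ln E+\ln\left(1+X(t_0)t_1^{-2/3}\right)=:\sigma_+.
\]
Since $I=\sigma'+\frac7{6s}$, we have
\[
I^{1/2}\le\tfrac12\big(s^{1/2}I+s^{-1/2}\big)=\tfrac12s^{1/2}\sigma'+\tfrac{13}{12}s^{-1/2}.
\]
An integration by parts and $\sigma\ge\sigma_-$ show that
\[
\int_{t_1}^ts^{1/2}\sigma'\,ds=\Big[s^{1/2}(\sigma-\sigma_-)\Big]_{t_1}^t-\int_{t_1}^t\frac{\sigma-\sigma_-}{2s^{1/2}}\,ds\le t^{1/2}(\sigma_+-\sigma_-),
\]
and \eqref{2.3} follows from the definition of $W$.
\end{proof}

We apply the lemma twice. For $\tau\ge1$ let $E_\tau:=\max\{1,\max_{s\in[1,\tau]}s^{-1/2}W(s)\}$. Then \eqref{2.3} with $t_0=t_1=1$ and all $t\in[1,\tau]$ shows that
\[
E_\tau\le W(1)+C\left[1+\ln E_\tau+\ln(1+X(1))\right].
\]
Thus $E_\tau$ is bounded uniformly in $\tau$, and so $E:=1+\limsup_{s\to\infty}s^{-1/2}W(s)$ is finite. Pick $t_0\ge1$ such that $W(s)\le Es^{1/2}$ for all $s\ge t_0$, and then $t_1\ge t_0$ such that $X(t_0)\le t_1^{2/3}$. Dividing \eqref{2.3} by $t^{1/2}$ and letting $t\to\infty$ yields $E-1\le C(1+\ln E)$. Hence $E$ is bounded by a universal constant.

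The upper bounds in \eqref{1.10} for $t\ge t_1$ now follow from \eqref{1.8} and \eqref{2.2}. The upper bound in \eqref{1.11} follows from \eqref{2.1} when $p\ge2$, and from $\|\rho\|_p\le\|\rho\|_2^{2(1-1/p)}$ when $p\in[1,2]$. For $t\ge\max\{2t_1,e^2\}$ we can also take $p:=\ln t$ in \eqref{1.6} and obtain
\[
\|\rho(\cdot,t)\|_\infty\le Ct^{-1/p}\|\rho(\cdot,\tfrac t2)\|_p\le Cp\,t^{-\frac76+\frac1{6p}}\le Ct^{-7/6}\ln t.
\]

It remains to prove the lower bounds. From \eqref{1.9} and \eqref{2.4} we get $X(t)Z(t)\ge ct^{7/6}$, so the upper bound on each of $X$ and $Z$ implies the lower bound on the other. At least half of the mass lies in the rectangle $[-4X,4X]\times[0,4Z]$, so for each $p\in[1,\infty]$ we have
\[
\tfrac12\le\|\rho(\cdot,t)\|_p\big(32X(t)Z(t)\big)^{1-\frac1p}\le C\|\rho(\cdot,t)\|_p\,t^{\frac76(1-\frac1p)}.
\]
Finally, this with $p=2$ and the first inequality in \eqref{2.1} give $\int_0^tD\,ds\ge ct^{1/2}$, which finishes the proof.

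\section{Proof of Theorem \ref{T.1.3}} \label{S3}

We write $\rho(Q):=\int_Q\rho\,dx$, and call a square $Q$ {\it admissible} if it is as in (i). That is, its distance from $\partial\bbH$ is no less than its side.

\vskip 3mm
\noindent
{\bf Proof of (i).}
We test \eqref{1.3} with a flow that descends through $Q$ and slowly rises in a long horizontal band around it. Fix $\zeta\in C_c^\infty((-\frac12,\frac32))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]$. For $N\ge1$ let
\[
A(x_1):=\int_{-\infty}^{x_1}\left[\zeta\left(\frac{s-a}h\right)-\frac1N\,\zeta\left(\frac{s-a}{Nh}\right)\right]ds
\qquad\text{and}\qquad
\Phi(x_2):=\zeta\left(\frac{x_2-b}h\right).
\]
The integrand has mean zero, so $A$ is supported in an interval of length $2Nh$. We also have $|A|\le2h$, $|A'|\le1$, and $|A''|\le Ch^{-1}$. Hence $v:=(A\Phi',-A'\Phi)$ is divergence-free, it is supported in a compact subset of $\bbH$ with area at most $4Nh^2$, and $|\nabla v|\le Ch^{-1}$. Since $A'\Phi\ge\chi_Q-\frac1N$, we obtain from \eqref{1.3} that
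\[
\rho(Q)-\frac1N\le\int\rho A'\Phi\,dx=\int\nabla u:\nabla v\,dx\le C(ND)^{1/2}.
\]
If $D=0$, then taking $N\to\infty$ shows that $\rho\equiv0$, a contradiction. If $D\in(0,1]$, we take $N:=D^{-1/3}$, and if $D>1$, the claim follows from $\rho(Q)\le1$.

\vskip 3mm
\noindent
{\bf Proof of (ii).}
Let $g:=\rho^{p/2}$ and $y:=\|g\|_2^2$, and let $\mu:=CD^{1/3}$ be the bound from (i). For $h>0$, tile $\bbH$ by the rectangles $[jh,(j+1)h]\times[0,2h]$ with $j\in\bbZ$ and by the squares of the grid $h\bbZ^2$ that lie in $\{x_2\ge2h\}$. Each tile $V$ contains an admissible square $Q_V$ with side $h$, and $\rho\le2h^{-2}\rho(Q_V)$ holds on at least half of $Q_V$. So with $\lambda_V:=(2h^{-2}\rho(Q_V))^{p/2}$, the function $(g-\lambda_V)_+$ vanishes on at least a quarter of $V$. The Poincar\'e inequality and (i) then give
\begin{align*}
\int_Vg^2\,dx&\le2\int_V(g-\lambda_V)_+^2\,dx+4h^2\lambda_V^2
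\\ &\le Ch^2\int_V|\nabla g|^2dx+8\rho(Q_V)\left(\frac{2\mu}{h^2}\right)^{p-1}.
\end{align*}
After summing over all $V$, we have
\[
y\le Ch^2\|\nabla g\|_2^2+8\left(\frac{2\mu}{h^2}\right)^{p-1}.
\]
We now choose $h$ so that the last term equals $\frac y2$. Then $h^2=2\mu(16/y)^{1/(p-1)}\le32\mu y^{-1/(p-1)}$, and we obtain $y^{p/(p-1)}\le C\mu\|\nabla g\|_2^2$. This is the claim.

\vskip 3mm
\noindent
{\bf Proof of (iii).}
Let now $g:=|u|$, so that $g=0$ on $\partial\bbH$ and $\|\nabla g\|_2\le D^{1/2}$. For $k=0,1,\dots$ let $h_k:=2^kZ$, and let $\mathcal Q_k$ be the set of those squares of the grid $h_k\bbZ^2$ that lie in $\{x_2\ge h_k\}$. All of them are admissible. Let $g_k$ be equal to the average of $g$ over $Q$ on each $Q\in\mathcal Q_k$, and to $0$ on $\{x_2<h_k\}$. At each point of $\bbH$ we have $g_k=0$ for all large $k$, so
\begin{equation} \label{3.1}
g=(g-g_0)+\sum_{k\ge0}(g_k-g_{k+1}).
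\end{equation}

The Poincar\'e inequality on each square of the grid $h_0\bbZ^2$ (with the zero boundary values used on the bottom row) gives $\|g-g_0\|_2\le CZD^{1/2}$. Hence
\begin{equation} \label{3.2}
\int\rho\,|g-g_0|\,dx\le CZ\|\rho\|_2D^{1/2}.
\end{equation}
Next, $g_k-g_{k+1}$ vanishes on $\{x_2<h_k\}$ and is constant on each $Q\in\mathcal Q_k$. If $\hat Q$ is the square of the grid $h_{k+1}\bbZ^2$ containing $Q$, then the same Poincar\'e inequalities on $\hat Q$ bound this constant by
\[
h_k^{-1}\|g-g_{k+1}\|_{L^2(\hat Q)}\le C\|\nabla g\|_{L^2(\hat Q)}.
\]
The mass of $\{x_2\ge h_k\}$ is at most $Z/h_k=2^{-k}$, so (i) yields $\sum_{Q\in\mathcal Q_k}\rho(Q)^2\le C2^{-k}D^{1/3}$. By the Cauchy-Schwarz inequality,
\[
\int\rho\,|g_k-g_{k+1}|\,dx\le C\sum_{Q\in\mathcal Q_k}\rho(Q)\|\nabla g\|_{L^2(\hat Q)}\le C2^{-k/2}D^{2/3}.
\]
This, \eqref{3.1}, and \eqref{3.2} prove (iii).

\section{Proof of Theorem \ref{T.1.2}} \label{S4}

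In this section, constants may depend on $\nu$, $\rho_0$, $u_0$, $\beta$, and $\theta$. We first prove some bounds that are common to both parts.

From \eqref{1.6} and \eqref{1.8} we have $\int\rho|u|\,dx\le\|\rho\|_2\|u\|_2\le Ct^{-1/2}W(t)^{1/2}$, so \eqref{1.7} gives
\[
X(t)\le X(0)+W(t)+C(tW(t))^{1/2}.
\]
For $t\ge2$, this and \eqref{1.9} yield $\int_0^tI\,ds=S(t)-S(0)\le C\ln(t+W(t))$. By the Cauchy-Schwarz inequality we then have $W(t)^2\le Ct\ln(t+W(t))$, which implies $W(t)\le Ct$. Therefore
\begin{equation} \label{4.1}
\int_0^tI(s)\,ds\le C\ln t,\qquad W(t)\le C(t\ln t)^{1/2},\qquad X(t)\le Ct^{3/4}(\ln t)^{1/4}
\end{equation}
for all $t\ge2$.

Let $T$ be large, let $\langle\cdot\rangle$ denote the time average over $[T,2T]$, and let $W_T:=W(2T)$. By \eqref{1.8}, on this interval we have
\begin{equation} \label{4.2}
\|u\|_2^2\le2W_T,\qquad Z\le W_T,\qquad\text{and}\qquad\langle D\rangle\le CW_TT^{-1}.
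\end{equation}
We will test \eqref{1.2} with a flow that descends through the region $\{|x_1|\le R\}$ and leaves it within a thin layer along the floor. Let $N\ge1$, $R\ge T^{1/2}$, and $\delta\in(0,R]$. Fix an even $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$, and let
\[
A(x_1):=\int_0^{x_1}\left[\eta\left(\frac sR\right)-\frac1N\,\eta\left(\frac s{NR}\right)\right]ds.
\]
Then $A$ is supported in $[-2NR,2NR]$, and
\begin{equation} \label{4.3}
|A|\le2R,\qquad-\frac1N\le A'\le1,\qquad|A''|\le\frac CR,\qquad\|A\|_{L^2(\bbR)}\le CN^{1/2}R^{3/2}.
\end{equation}
Let $\phi=\phi(x_2)$ be smooth and non-decreasing, with $\phi=0$ on $(-\infty,0]$ and $\phi=1$ on $[\delta,\infty)$, and let
\begin{equation} \label{4.4}
J_1:=-\int\left[(u_1^2-u_2^2)A'\phi'+u_1u_2A\phi''\right]dx
\qquad\text{and}\qquad
J_2:=\int A\phi''\,\partial_2u_1\,dx.
\end{equation}
These are the inertial and the viscous contributions of the layer $\{x_2<\delta\}$. The next lemma accounts for everything else.

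\begin{lemma} \label{L.4.1}
For either boundary condition we have $\langle m(R,\cdot)\rangle\le\langle J_1\rangle+\nu\langle J_2\rangle+C\mathcal E$, where
\[
\mathcal E:=\frac1N+\frac{W_T}R+\left(\frac{R\delta}T\right)^{1/2}+\frac{(NW_T)^{1/2}R}T\left(1+R^{1/2}\|\phi'\|_{L^2(\bbR)}\right).
\]
\end{lemma}

\begin{proof}
Let $\Phi(x_2):=\phi(x_2)\eta(x_2/R)$ and $v:=(A\Phi',-A'\Phi)$. Then $v$ is divergence-free and vanishes on $\partial\bbH$, so \eqref{1.2} gives
\begin{equation} \label{4.5}
\int\rho A'\Phi\,dx=\frac d{dt}\int u\cdot v\,dx-\int(u\otimes u):\nabla v\,dx+\nu\int\nabla u:\nabla v\,dx.
\end{equation}
We have $A'\Phi\ge\chi_{[-R,R]\times[\delta,R]}-\frac1N$. The mass of $\{x_2>R\}$ is at most $W_T/R$, and that of $[-R,R]\times[0,\delta]$ is at most $\|\rho\|_2(2R\delta)^{1/2}\le C(R\delta/T)^{1/2}$. So the left-hand side of \eqref{4.5} is at least $m(R,t)-C\mathcal E$.

The support of $v$ has area at most $8NR^2$. Since $\delta\le R$, on it we have
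\[
v=(A\phi',0)+O(1)\qquad\text{and}\qquad
(\partial_jv_i)_{i,j}=\begin{pmatrix}A'\phi'&A\phi''\\0&-A'\phi'\end{pmatrix}+O(R^{-1}).
\]
Let $\Lambda:=N^{1/2}(1+R^{1/2}\|\phi'\|_{L^2(\bbR)})$. Then $\|v\|_2\le CR\Lambda$, so by \eqref{4.2} the average of the first term on the right-hand side of \eqref{4.5} is at most $CW_T^{1/2}R\Lambda T^{-1}$. The second term is at most $J_1+CW_T/R$, and the third is at most $\nu J_2+CD^{1/2}\Lambda$. Since $R\ge T^{1/2}$, we have $\langle D^{1/2}\rangle\Lambda\le CW_T^{1/2}R\Lambda T^{-1}$, and the claim follows.
\end{proof}

Below we fix a smooth non-decreasing $\phi_0$ with $\phi_0=0$ on $(-\infty,0]$ and $\phi_0=1$ on $[1,\infty)$. We also write $F\lessapprox T^a$ when $F\le CT^a(\ln T)^C$ for all large $T$. In particular, \eqref{4.1} and \eqref{4.2} give $W_T\lessapprox T^{1/2}$ and $\langle D\rangle\lessapprox T^{-1/2}$. Since $m\le1$, it suffices to consider large $T$ in both parts.

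\vskip 3mm
\noindent
{\bf Proof of (i).}
As in the work of Whitehead and Doering \cite{WhiDoe} on convection between stress-free plates, we use the enstrophy balance to control the flow near the floor. The vorticity $\omega:=\partial_1u_2-\partial_2u_1$ vanishes on $\partial\bbH$ and solves
\[
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega-\partial_1\rho.
\]
Extending $u_1$ evenly and $u_2$ oddly to $\bbR^2$, we see that $\|\omega\|_2^2=D$ and $P:=\|\nabla\omega\|_2^2=\|\nabla^2u\|_2^2$. Hence $\frac12D'+\nu P\le D^{1/2}\|\nabla\rho\|_2$. By \eqref{1.8} there is $s\in[\frac T2,T]$ with $D(s)\le CW_T/T$, and by \eqref{1.6} we have
\[
\int_{T/2}^{2T}\|\nabla\rho\|_2^2\,dt\le\tfrac12\|\rho(\cdot,\tfrac T2)\|_2^2\le CT^{-1}.
\]
Integrating over $[s,2T]$ now yields $\int_T^{2T}P\,dt\le CW_T/T+C(W_T/T)^{1/2}$, and so
\begin{equation} \label{4.6}
\langle P\rangle\lessapprox T^{-5/4}.
\end{equation}

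For $f\in H^1(\bbH)$ and $z\ge0$, let $|f|_z:=\|f(\cdot,z)\|_{L^2(\bbR)}$. Then $|f|_z^2\le2\|f\|_2\|\nabla f\|_2$, and if $f=0$ on $\partial\bbH$, then also $|f|_z^2\le z\|\nabla f\|_2^2$. These bounds and $u_2(x_1,z)=-\int_0^z\partial_1u_1(x_1,z')\,dz'$ give
\begin{equation} \label{4.7}
\begin{gathered}
|u_1|_z^2\le2\|u\|_2D^{1/2},\qquad|u_2|_z^2\le zD,\qquad|u_2|_z\le Cz(DP)^{1/4},
\\ |\omega|_z+|\partial_2u_1|_z\le C(zP)^{1/2}.
\end{gathered}
\end{equation}

We may assume that $\beta\in(\frac12,\frac{47}{88})$. Let $\eps:=\frac{47}{88}-\beta\in(0,\frac3{88})$ and
\[
R:=(2T)^\beta,\qquad N:=T^\eps,\qquad\delta:=T^{31/88},\qquad\phi(z):=\phi_0(z/\delta).
\]
Since $\|\phi'\|_{L^2(\bbR)}\le C\delta^{-1/2}$, we have
\begin{equation} \label{4.8}
\mathcal E\lessapprox T^{-\eps}+T^{\frac12-\beta}+T^{-\frac5{88}}+T^{\frac\eps2-\frac18}.
\end{equation}
From \eqref{4.3} and \eqref{4.7} we get $|J_2|\le CN^{1/2}R^{3/2}\delta^{-1/2}P^{1/2}$, so \eqref{4.6} yields
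\begin{equation} \label{4.9}
\langle J_2\rangle\lessapprox T^{\frac\eps2+\frac{3\beta}2-\frac{31}{176}-\frac58}=T^{-\eps}.
\end{equation}

To estimate $J_1$, we use the identity
\[
\partial_2(u_1u_2)=-u_2\omega+\tfrac12\partial_1(u_2^2-u_1^2),
\]
which holds because $\nabla\cdot u=0$. After integrating the last term of $J_1$ by parts, first in $x_2$ and then in $x_1$, we obtain
\begin{equation} \label{4.10}
J_1=-\frac12\int A'\phi'u_1^2\,dx+\frac12\int A'\phi'u_2^2\,dx-\int A\phi'u_2\omega\,dx.
\end{equation}
The first term is not small, but it has a favorable sign wherever $A'\ge0$. This is a form of Bernoulli's law: a flow along the floor can only lower the pressure there, while supporting the solute requires raising it. Since $\phi'\ge0$ is supported in $[0,\delta]$ and has integral 1, we get from \eqref{4.3} and \eqref{4.7} that
\[
J_1\le N^{-1}\|u\|_2D^{1/2}+\delta D+CR\delta^{3/2}D^{1/4}P^{3/4}.
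\]
H\"older's inequality in time, \eqref{4.2}, and \eqref{4.6} now give
\begin{equation} \label{4.11}
\langle J_1\rangle\lessapprox T^{-\eps}+T^{-\frac{13}{88}}+T^{\beta+\frac{93}{176}-\frac18-\frac{15}{16}}=2T^{-\eps}+T^{-\frac{13}{88}}.
\end{equation}
All the exponents in \eqref{4.8}, \eqref{4.9}, and \eqref{4.11} are negative. Since $t^\beta\le R$ on $[T,2T]$, Lemma \ref{L.4.1} proves (i).

\vskip 3mm
\noindent
{\bf Proof of (ii).}
A no-slip floor creates vorticity, so \eqref{4.6} is not available. We instead spread the transition of $\phi$ over many scales and use Hardy's inequality. Let
\[
R:=(2T)^{1/2}(\ln2T)^\theta,\qquad N:=\ln T,\qquad\delta_0:=T^{3/8},\qquad\delta:=T^{2/5},
\]
and for $z>0$ let
\[
\phi(z):=\phi_0\left(\frac{\ln(z/\delta_0)}{\ln(\delta/\delta_0)}\right).
\]
Then $\phi'$ is supported in $[\delta_0,\delta]$ and $z|\phi'(z)|+z^2|\phi''(z)|\le C(\ln T)^{-1}$. In particular, $\|\phi'\|_{L^2(\bbR)}\le C\delta_0^{-1/2}$ and $\|\phi''\|_{L^2(\bbR)}\le C\delta_0^{-3/2}$. So the last two terms in $\mathcal E$ are $\lessapprox T^{-1/20}$ and $\lessapprox T^{-3/16}$, respectively, and
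\[
\langle J_2\rangle\le CN^{1/2}R^{3/2}\delta_0^{-3/2}\langle D\rangle^{1/2}\lessapprox T^{-1/16}.
\]
We also have $|A'\phi'|+|A\phi''|\le CR(x_2^2\ln T)^{-1}$, so $u=0$ on $\partial\bbH$ and Hardy's inequality give
\[
|J_1|\le\frac{CR}{\ln T}\int\frac{|u|^2}{x_2^2}\,dx\le\frac{CRD}{\ln T}.
\]
From Lemma \ref{L.4.1}, \eqref{4.2}, and $\theta\ge\frac12$ we now obtain
\begin{equation} \label{4.12}
\begin{split}
\int_T^{2T}m\big(t^{1/2}(\ln t)^\theta,t\big)\,\frac{dt}t&\le C\left(\frac1{\ln T}+\frac{W_T}R+\frac{RW_T}{T\ln T}\right)
\\ &\le C\left(1+\frac{W_T}{T^{1/2}}\right)(\ln T)^{\theta-1}.
\end{split}
\end{equation}

The pointwise bound on $W_T$ from \eqref{4.1} is not sufficient here, but $T^{-1/2}W_T$ is bounded on average over dyadic times. Indeed, let $w_k:=2^{-k/2}W(2^{k+1})$ and $I_j:=\int_{2^j}^{2^{j+1}}I\,dt$. The Cauchy-Schwarz inequality gives
\[
w_k\le2^{-k/2}W(1)+\sum_{j=0}^k2^{(j-k)/2}I_j^{1/2},
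\]
and $\sum_{j=0}^nI_j\le Cn$ for each $n\ge1$ by \eqref{4.1}. Hence
\[
\sum_{k=1}^nw_k\le C+C\sum_{j=0}^nI_j^{1/2}\le Cn.
\]
Grouping the indices $k$ into dyadic blocks, we deduce that $\sum_{k=1}^n(1+w_k)k^{\theta-1}\le Cn^\theta$. So adding up \eqref{4.12} for $T=2^k$ with $k\le n$ (and using $m\le1$ for the finitely many small $k$) yields
\[
\int_2^{2^{n+1}}m\big(t^{1/2}(\ln t)^\theta,t\big)\,\frac{dt}t\le Cn^\theta
\]
for all $n\ge1$. This proves (ii).

\end{document}
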